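# Growing modes of nonmonotone periodic Vlasov–Maxwell equilibria: an additive count and unconditional transverse instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Artzi proved that a symmetric, purely magnetic equilibrium of the 1½-dimensional relativistic Vlasov–Maxwell system is unstable if $\operatorname{neg}\mathcal A_2>\operatorname{neg}\mathcal A_1+\operatorname{neg}(-l^0)$, under two nondegeneracy assumptions. We show that the last term always vanishes and that the other two indices add: there are at least $\operatorname{neg}\mathcal A_1+\operatorname{neg}\mathcal A_2$ growing modes, with no nondegeneracy assumption. We also give a necessary and sufficient condition for a purely growing mode, and a count for equilibria without symmetry. With three momentum components no criterion is needed: every inhomogeneous periodic equilibrium $\mu(e,p)$ is unstable to all sufficiently long transverse waves.

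## 1. Setting and results

### 1.1 Equilibria and modes

Let $x\in\mathbb T=\mathbb R/P\mathbb Z$ and $v\in\mathbb R^d$, where $d\in\{2,3\}$. Put $v_3=0$ if $d=2$. Write $\gamma=\sqrt{1+|v|^2}$ and $\hat v=v/\gamma$. There are finitely many species, with charges $q=q_s\ne0$ and unit masses. Arbitrary masses reduce to this case by rescaling $v$ and the distributions. We usually omit the species index.

An *equilibrium* consists of distributions and fields
$$f^0=\mu(e,p),\quad e=\gamma+q\phi^0(x),\quad p=v_2+q\psi^0(x),\qquad E^0=-(\phi^0)'\mathbf e_1,\quad B^0=(\psi^0)'\mathbf e_3,$$
where $\phi^0,\psi^0\in C^2(\mathbb T)$ satisfy, for a constant $n_0$,
$$-(\phi^0)''=n_0+\sum_s q\int f^0\,dv,\qquad -(\psi^0)''=\sum_s q\int\hat v_2f^0\,dv.\tag{1}$$
As in [1], we assume that $0\le\mu\in C^1(\mathbb R^2)$, that $f^0$ is integrable, and that
$$|\mu_e|+|\mu_p|\le w(e):=C(1+|e|)^{-\alpha},\qquad\alpha>d.$$
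For $d=3$ we also assume $\mu\le w$. **No sign is imposed on $\mu_e$.** The equilibrium is *inhomogeneous* if $(\phi^0,\psi^0)$ is not constant.

For $d=2$ we consider the 1½-dimensional problem, in which $k=0$, $E=(E_1,E_2,0)$ and $B=(0,0,B_3)$. For $d=3$ we fix a wavenumber $k\neq0$ in the third space variable $z$. In both cases set
$$\nabla=(\partial_x,0,ik),\qquad \Delta=\partial_x^2-k^2,\qquad D=\hat v\cdot\nabla+q(E^0+\hat v\times B^0)\cdot\nabla_v .$$
A *growing mode* is a distributional solution $e^{\lambda t+ikz}(f_s,E,B)$ of the linearized system with real $\lambda>0$, $f_s\in L^1(\mathbb T\times\mathbb R^d)$ and $E,B\in L^2(\mathbb T)$. Thus
$$\begin{gathered}(\lambda+D)f=-q(E+\hat v\times B)\cdot\nabla_vf^0,\\ \lambda E=\nabla\times B-j,\quad \lambda B=-\nabla\times E,\quad\nabla\cdot E=\rho,\quad\nabla\cdot B=0,\end{gathered}\tag{2}$$
where $(\rho,j)=\sum_sq\int(1,\hat v)f\,dv$. Let $\mathcal N$, or $\mathcal N(k)$, be the sum over $\lambda>0$ of the dimensions of the solution spaces. Spectral instability in the sense of [1] means $\mathcal N\geq1$.

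Write $\mathsf I[g]=\sum_sq_s^2\int g_s\,dv$, and define continuous functions of $x$ by
$$a=-\mathsf I[\mu_e],\qquad b=\mathsf I[\mu_p]=-\mathsf I[\hat v_2\mu_e],\qquad c=\mathsf I[\hat v_2\mu_p].$$
The two expressions for $b$ agree because $\int\partial_{v_2}f^0\,dv=0$.

The operator $D$ is skew-adjoint on $\mathcal H=L^2(w(e)\,dx\,dv)$. Let $\Pi$ be the orthogonal projection onto $\ker D$. Put $Q^\lambda=\lambda(\lambda+D)^{-1}$ for $\lambda>0$, and $Q^0=\Pi$. For $d=2$, the operators of [1, 2, 8] are
$$\begin{aligned}\mathcal A_1\phi&=-\phi''+a\phi+\mathsf I[\mu_e\Pi\phi],& \mathcal B\psi&=b\psi+\mathsf I[\mu_e\Pi(\hat v_2\psi)],\\ \mathcal A_2\psi&=-\psi''-c\psi-\mathsf I[\mu_e\hat v_2\Pi(\hat v_2\psi)],\qquad& l^0&=\frac1P\int_{\mathbb T}\mathsf I[\mu_e\hat v_1\Pi\hat v_1]\,dx.\end{aligned}$$
Here $\mathcal A_1$ acts on functions of mean zero, and $\mathcal B$ maps into such functions. We write $\operatorname{neg}$ and $\operatorname{nul}$ for the negative index and the dimension of the kernel of an operator or form.

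### 1.2 Previous results

**Monotone equilibria.** For $\mu_e<0$, Lin and Strauss [8, 9] proved that the number of growing modes is $\operatorname{neg}\mathcal L$, where $\mathcal L=\mathcal A_2+\mathcal B^*\mathcal A_1^{-1}\mathcal B$. The later Hamiltonian treatments by Lin [7] and by Holmer and Zhang [4] also require monotonicity.

**Nonmonotone equilibria.** Ben-Artzi [1] considered $d=2$ under the symmetry assumption
$$q_\pm=\pm1,\qquad\phi^0\equiv0,\qquad\mu^+(e,p)=\mu^-(e,-p).\tag{S}$$
He proved that $\mathcal N\ge1$ if $\ker\mathcal A_1=0$, $l^0\ne0$, and
$$\operatorname{neg}\mathcal A_2>\operatorname{neg}\mathcal A_1+\operatorname{neg}(-l^0).\tag{3}$$
If also $\ker\mathcal A_2=0$, then "$>$" may be replaced by "$\neq$". In [2] he removed (S) from the first statement, with $\mathcal L$ in place of $\mathcal A_2$. Ben-Artzi and Holding [3] obtained criteria of the same type on unbounded domains. To my knowledge these are the best general criteria without monotonicity. Each compares Morse indices and produces one mode.

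**Transverse perturbations.** The tearing instability of neutral current sheets, notably Maxwellian ones, is classical in plasma physics [5, 10]. I know of no general theorem covering arbitrary profiles and an equilibrium electric field.

### 1.3 New results

For $d=2$, $\phi,\psi\in H^1(\mathbb T)$ with $\int\phi=0$, and $\zeta\in\mathbb C$, define
$$\begin{aligned}\mathcal W_\lambda(\phi,\zeta,\psi)={}&\int_{\mathbb T}\Big(|\phi'|^2+\lambda^2|\zeta|^2+|\psi'|^2+(\lambda^2-c)|\psi|^2\Big)dx\\&-\int_{\mathbb T}\mathsf I\Big[\mu_e\big(|\phi-Q^\lambda(\phi-\zeta\hat v_1)|^2+|Q^\lambda(\hat v_2\psi)|^2\big)\Big]dx.\end{aligned}$$

**Theorem 1.** *Let $d=2$.*

*(a) Every equilibrium satisfies $l^0\le0$.*

*(b) Under (S),*
$$\boxed{\ \mathcal N\ \ge\ \operatorname{neg}\mathcal A_1+\operatorname{neg}\mathcal A_2.\ }$$

*(c) Under (S), for each $\lambda_0>0$, at least $\operatorname{neg}\mathcal W_{\lambda_0}$ independent modes have growth rate greater than $\lambda_0$. A nonzero mode of rate at least $\lambda_0$ exists if and only if $\mathcal W_\lambda$ fails to be positive definite for some $\lambda\ge\lambda_0$.*

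So one negative eigenvalue of either operator forces instability. Parts (a) and (b) contain both theorems of [1]. The bound in (b) is attained by monotone equilibria, by [8, 9]. We also show that $\ker\mathcal A_2\ne0$ for every inhomogeneous equilibrium satisfying (S). Hence the "$\ne$" criterion of [1] never applies to those equilibria.

For general equilibria, let $\mathcal A_1^{-1}$ denote the inverse on $(\ker\mathcal A_1)^\perp$, extended by zero. Regard $\mathcal L$ as a form on
$$Z=\{\psi\in H^1(\mathbb T):\mathcal B\psi\perp\ker\mathcal A_1\},$$
and put $\delta=\dim(\ker\mathcal A_1\cap\ker\mathcal B^*)+\mathbf 1_{\{l^0=0\}}$.

**Theorem 2.** *For every equilibrium with $d=2$,*
$$\mathcal N\ge\max\{\operatorname{neg}\mathcal L-\operatorname{neg}\mathcal A_1-\delta,\ \ \operatorname{neg}\mathcal A_1-\operatorname{neg}\mathcal L-\operatorname{nul}\mathcal L\}.$$

This extends [2, Theorem 1] to a count of modes and to all degenerate cases. Theorem 2 in the arXiv version of [2] states the "$\ne$" criterion under the hypothesis $\ker\mathcal A_2=0$. Example 2 below shows that this hypothesis is insufficient without (S), and that the term $\operatorname{nul}\mathcal L$ is needed.

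For $d=3$, put
$$V=\frac{a-c}2,\qquad W_\pm=\frac{a+c}2\pm b,\qquad K_k=\sqrt{W_+}\,(-\partial_x^2+k^2+V)^{-1}\sqrt{W_-}.$$
We will prove that $V,W_\pm\ge0$.

**Theorem 3.** *Let $d=3$, and take any inhomogeneous equilibrium. There is a unique $k_0>0$ with $\|K_{k_0}\|_{L^2\to L^2}=1$, and*
$$\boxed{\ \mathcal N(k)\ge1\quad\text{for every }0<|k|<k_0.\ }$$
*More precisely, $\mathcal N(k)$ is at least the number of singular values of $K_k$ greater than $1$. If $\mu_e\le0$ for all species, then $\mathcal N(k)=0$ for $|k|\ge k_0$.*

Theorem 3 needs no monotonicity, symmetry, smallness or spectral hypothesis, and it allows an equilibrium electric field.

All three theorems concern real growth rates of the linearized system. I do not claim that the static condition in Theorem 1(b) is necessary for nonmonotone equilibria. The necessary and sufficient condition is (c).

**Methods and credit.** Continuation in $\lambda$ is due to Lin [6], and the self-adjoint reduction to Lin and Strauss [8, 9]. The cancellation $\mathcal B=0$ under (S) appears in [1]; we use it at every $\lambda$. The use of a sign-changing translation mode to find a lower eigenvalue is classical; compare [6]. The main new ingredients of Theorem 3 are a wave equation for the particle periods and a positivity property of the static field equations that uses only $\mu\geq 0$.

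## 2. Reduction to a Hermitian form

The right sides of (1) are $C^1$ functions of $(\phi^0,\psi^0)$. Hence $\phi^0,\psi^0\in C^3$, and $\xi=(\phi^0)'$, $\eta=(\psi^0)'$ satisfy
$$-\xi''+a\xi-b\eta=0,\qquad-\eta''+b\xi-c\eta=0.\tag{4}$$

The particle flow $\Phi_t$ on $\mathbb T\times\mathbb R^d$ preserves $e$, $p$, $v_3$ and volume. Its orbits are bounded. The operator $D$ generates the unitary group
$$U_tg=\exp\Big(ik\int_0^t\hat v_3\circ\Phi_{t'}\,dt'\Big)\,g\circ\Phi_t,$$
and $Q^\lambda=\int_{-\infty}^0\lambda e^{\lambda t}U_t\,dt$. We use the following facts.

- By the spectral theorem, $\|Q^\lambda\|\le1$ and $Q^\lambda$ is strongly continuous for $\lambda\in[0,\infty)$.
- Multiplication by a bounded function of $(e,p)$, such as $\mu_e/w$, commutes with $U_t$.
- $L^2(\mathbb T)$ embeds boundedly in $\mathcal H$, and $D\chi=\hat v\cdot\nabla\chi$ for $\chi\in H^1(\mathbb T)$.
- Let $R$ reverse the signs of $v_1$ and $v_3$. The characteristic equations give $RU_tR=U_{-t}$. Thus $RQ^\lambda$ is self-adjoint, and $R$ commutes with $\Pi$.

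We use potentials $\phi$ and $A=A_\perp+\psi\mathbf e_2$, where $A_\perp=(A_1,0,A_3)$ and $\nabla\cdot A_\perp=0$. If $d=2$, we require $\int\phi=0$ and $A_\perp=\zeta\mathbf e_1$ with $\zeta$ constant. Let $H_-$ be the space of such pairs $(\phi,A_\perp)$ with the $H^1$ norm. Let $H_+=H^1(\mathbb T)$ be the space of $\psi$, and put $H=H_-\oplus H_+$.

For $u=(\phi,A_\perp,\psi)$ set $h=\phi-\hat v\cdot A$. For $\lambda\ge0$ define
$$\begin{aligned}m_\lambda(u)={}&-\|\nabla\phi\|^2-\|\nabla A_\perp\|^2-\lambda^2\|A_\perp\|^2+\|\nabla\psi\|^2+\lambda^2\|\psi\|^2\\&+\int_{\mathbb T}\Big(-a|\phi|^2+2b\operatorname{Re}(\phi\bar\psi)-c|\psi|^2-\mathsf I[\mu_e(Q^\lambda h)\overline{Rh}]\Big)dx.\end{aligned}\tag{5}$$
This is a Hermitian form because $(\mu_e/w)RQ^\lambda$ is self-adjoint.

**Lemma 4.**

*(a) The form $m_\lambda$ equals $\|u_+\|_{H}^2-\|u_-\|_{H}^2$ plus a compact form, and it is norm continuous in $\lambda\in[0,\infty)$.*

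*(b) Let $\lambda>0$. If $A_\perp=0$, the last term of (5) equals $-\int\mathsf I[\mu_e|Q^\lambda h|^2]dx$. If $u\in H_-$, then*
$$m_\lambda(u)=-\|\nabla\phi\|^2-\|\nabla A_\perp\|^2-\lambda^2\|A_\perp\|^2+\int\mathsf I[\mu_e|\phi-Q^\lambda h|^2]\,dx.\tag{6}$$

*(c) For all large $\lambda$, $m_\lambda$ is negative definite on $H_-$ and positive definite on $H_+$.*

*Proof.* (a) The remainder is given by a bounded operator on $L^2$ that depends strongly continuously on $\lambda$. Its composition with the compact embedding $H\subset L^2$ is compact and norm continuous.

(b) For $g=Q^\lambda h$ we have $h=g+\lambda^{-1}Dg$. Skew-adjointness gives
$$\operatorname{Re}\iint\mu_eg\bar h=\iint\mu_e|g|^2.$$
Now use $Rh=h$ when $A_\perp=0$, and $Rh=2\phi-h$ when $\psi=0$.

(c) On $H_+$, $m_\lambda\ge\|\nabla\psi\|^2+(\lambda^2-C)\|\psi\|^2$. On $H_-$, the identity $(1-Q^\lambda)\phi=\lambda^{-1}Q^\lambda D\phi$ gives
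$$\|\phi-Q^\lambda h\|_{\mathcal H}\le C(\lambda^{-1}\|\nabla\phi\|+\|A_\perp\|).$$
Insert this in (6). ∎

**Lemma 5.** *For $\lambda>0$, the solution space of (2) is isomorphic to $\ker m_\lambda$.*

*Proof.* Given $u\in H$, put $E=-\nabla\phi-\lambda A$ and $B=\nabla\times A$. By the Helmholtz decomposition, this parametrizes bijectively the $L^2$ fields satisfying $\lambda B=-\nabla\times E$. The Vlasov equation becomes
$$(\lambda+D)f=q\big(\mu_e(D\phi+\lambda\hat v\cdot A)+\mu_p(\lambda+D)\psi\big).\tag{7}$$
It has the solution
$$f=q(\mu_e\phi+\mu_p\psi-\mu_eQ^\lambda h),\tag{8}$$
and $f/w$ lies in the domain of $D$. In particular $f\in L^1$ and $\rho,j\in L^2$.

This solution is unique in $L^1$. Indeed, if $(\lambda+D)f=0$ and $g\in C_c^1$, then $\iint f\,\overline{U_tg}=e^{\lambda t}\iint f\bar g$. The left side is bounded in $t$, so $f=0$.

The right side of (7) has zero integral in $v$, by parity under $R$ and because $\int(\hat v_2\mu_e+\mu_p)\,dv=0$. Testing (7) against functions of $x$ therefore gives
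$$\lambda\rho+\nabla\cdot j=0.\tag{9}$$

Put $F=(\lambda^2-\Delta)A+\lambda\nabla\phi-j$. The remaining Maxwell equations are $\Delta\phi+\rho=0$ and $F=0$. Substitution of (8) gives
$$m_\lambda(u,\tilde u)=\langle\Delta\phi+\rho,\tilde\phi\rangle+\langle F_2,\tilde\psi\rangle-\langle F_\perp,\tilde A_\perp\rangle.$$
So every mode gives an element of $\ker m_\lambda$.

Conversely, let $u\in\ker m_\lambda$. Then $\Delta\phi+\rho=0$; when $k=0$ we use here that $\int\rho=0$, by (9). Next, $F$ annihilates all divergence-free fields, and $\nabla\cdot F=-\lambda\rho-\nabla\cdot j=0$. Hence $F=0$. ∎

## 3. Counting crossings

**Lemma 6.** *Let $S_t$, $t_0\le t\le t_1$, be a norm continuous family of Hermitian forms on an infinite-dimensional Hilbert space, each equal to the inner product plus a compact form.*

*(a) If $\operatorname{nul}S_{t_1}=0$, then*
$$\sum_{t_0<t<t_1}\operatorname{nul}S_t\ge\max\{\operatorname{neg}S_{t_0}-\operatorname{neg}S_{t_1},\ \operatorname{neg}S_{t_1}-\operatorname{neg}S_{t_0}-\operatorname{nul}S_{t_0}\}.$$

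*(b) Suppose that $S_{t_0}$ is positive definite, that $S_t$ is nonincreasing, and that only finitely many $S_t$ are degenerate. Then $\operatorname{neg}S_{t_1}=\sum_{t<t_1}\operatorname{nul}S_t$.*

*Proof.* The min–max values
$$\kappa_j(t)=\inf_{\dim Y=j}\ \max_{y\in Y,\ \|y\|=1}S_t(y)$$
are continuous in $t$. The essential spectrum is $\{1\}$. So the first $\operatorname{neg}S_t$ of these values are negative, the next $\operatorname{nul}S_t$ vanish, and the others are positive.

For (a), every $\kappa_j$ with opposite signs at the endpoints vanishes in between. For (b), every $\kappa_j$ starts positive, is nonincreasing, and vanishes at most once. ∎

Let $m$ be a form of the type in Lemma 4(a). Choose a closed subspace $X\subset H_-$, of finite codimension $r$ in $H_-$, on which $m$ is uniformly negative. On $Y=H\ominus X$ define
$$S(y)=\max_{u\in X}m(u+y).$$
If $M$ is the operator representing $m$, then $S$ is represented by $M_{YY}-M_{YX}M_{XX}^{-1}M_{XY}$. This is the identity plus a compact operator. The form $S$ is equivalent to the restriction of $m$ to the $m$-orthogonal complement of $X$, and $\operatorname{nul}S=\operatorname{nul}m$. Define
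$$\operatorname{ind}m=\operatorname{neg}S-r.$$

This number does not depend on $X$. Passing to a subspace of codimension $j$ in $X$ adds a negative definite, $m$-orthogonal summand of dimension $j$ to the complement. Two choices of $X$ are then compared through their intersection.

**Proposition 7.** $\mathcal N\ge\max\{\operatorname{ind}m_0,\ -\operatorname{ind}m_0-\operatorname{nul}m_0\}$.

*Proof.* Fix a large $\Lambda$ as in Lemma 4(c). Let $X$ consist of the elements of $H_-$ whose Fourier coefficients of order at most $N$ vanish. On $X$ we have $\|u\|_{L^2}\le C\|u\|_H/N$. So for large $N$, the forms $m_\lambda$, $0\le\lambda\le\Lambda$, are uniformly negative on $X$. The corresponding forms $S_\lambda$ are norm continuous.

The form $S_\Lambda$ is negative definite on $H_-\ominus X$ and positive definite on $H_+$. Hence $\operatorname{neg}S_\Lambda=r$ and $\operatorname{nul}S_\Lambda=0$. Apply Lemmas 6(a) and 5. ∎

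## 4. The 1½-dimensional problem

Let $d=2$. Since $\Pi$ preserves parity in $v_1$, (5) gives
$$m_0=-\langle\mathcal A_1\phi,\phi\rangle+2\operatorname{Re}\langle\mathcal B\psi,\phi\rangle+\langle\mathcal A_2\psi,\psi\rangle+Pl^0|\zeta|^2.\tag{10}$$
Since $Q^\lambda\to\Pi$ strongly, $\Pi g$ is almost everywhere the time average of a bounded function $g$, whenever those averages exist.

### Proof of Theorem 1(a)

For each species put
$$e_*(p)=\max_x\Big(q\phi^0(x)+\sqrt{1+(p-q\psi^0(x))^2}\Big).$$
The set $\{e=e_*(p)\}$ is null. If $e<e_*(p)$, the particle cannot reach a maximizing point. Its position, lifted to $\mathbb R$, is bounded, so $\Pi\hat v_1=0$.

If $e>e_*(p)$, the particle circles $\mathbb T$. Then $\Pi\hat v_1=\vartheta(e,p)\operatorname{sgn}v_1$, where
$$\frac1{\vartheta(e,p)}=\frac1P\int_{\mathbb T}\Big(1-\frac{1+(p-q\psi^0)^2}{(e-q\phi^0)^2}\Big)^{-1/2}dx.$$
Clearly $0<\vartheta<1$ and $\partial_e\vartheta>0$.

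On each half-plane $\pm v_1>0$ we have $|\hat v_1|\,dv=de\,dp$. It follows that $\mu(\cdot,p)\in W^{1,1}(e_*(p),\infty)$ for almost every $p$. Integration by parts gives
$$l^0=2\sum_sq^2\int\!\!\int_{e_*}^\infty\mu_e\vartheta\,de\,dp=-2\sum_sq^2\int\Big((\mu\vartheta)\big|_{e\downarrow e_*}+\int_{e_*}^\infty\mu\,\partial_e\vartheta\,de\Big)dp\le0.$$
The inequality is strict unless every $\mu$ vanishes on $\{e>e_*(p)\}$. ∎

### Proof of Theorem 1(b) and (c)

Let $\mathcal C$ reverse the sign of $v_2$. Under (S),
$$D_\pm=\hat v_1\partial_x\pm(\psi^0)'(\hat v_2\partial_{v_1}-\hat v_1\partial_{v_2}).$$
Therefore, for every $\lambda\ge0$,
$$\mathcal CQ_+^\lambda\mathcal C=Q_-^\lambda,\qquad\mathcal C\mu_e^+=\mu_e^-,\qquad\mathcal C\mu_p^+=-\mu_p^-.$$
The last identity gives $b=0$.

The functions $h$ and $Rh$ are even in $v_2$ for $u\in H_-$, and odd in $v_2$ for $u\in H_+$. Consider the part of the last term of (5) that couples $H_-$ to $H_+$. The substitution $v_2\mapsto-v_2$ turns the contribution of one species into minus that of the other. So $H_-$ and $H_+$ are $m_\lambda$-orthogonal for every $\lambda\geq0$.

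Consequently $m_\lambda$ has the same kernel as the form $m_\lambda(u_+)-m_\lambda(u_-)$. This form is $\mathcal W_\lambda$, by Lemma 4(b) and, at $\lambda=0$, by continuity. By Lemma 4(a) and (c), it is the inner product plus a compact form, is norm continuous, and is positive definite for large $\lambda$. Lemma 6(a) gives
$$\sum_{\lambda>\lambda_0}\operatorname{nul}m_\lambda\ge\operatorname{neg}\mathcal W_{\lambda_0}\qquad(\lambda_0\ge0).\tag{11}$$

By (10) and part (a), $\operatorname{neg}\mathcal W_0=\operatorname{neg}\mathcal A_1+\operatorname{neg}\mathcal A_2$. With Lemma 5, this proves (b) and the first statement of (c).

If $\mathcal W_\lambda$ is not positive definite, it has a kernel or a negative direction. In either case there is a mode of rate at least $\lambda$. Conversely, a mode of rate $\lambda$ gives a kernel of $\mathcal W_\lambda$. ∎

**Remark.** Under (S), $q\hat v_2\eta=dv_1/dt$ along orbits. Since $v_1$ is bounded on each orbit, $\Pi(\hat v_2\eta)=0$. Thus (4) gives $\mathcal A_2\eta=0$. So $\ker\mathcal A_2\ne0$ whenever the equilibrium is inhomogeneous.

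### Proof of Theorem 2

Write $\phi=\tilde\phi+\mathcal A_1^{-1}\mathcal B\psi+\chi$, where $\chi\in\ker\mathcal A_1$ and $\tilde\phi\perp\ker\mathcal A_1$. Then (10) becomes
$$m_0=-\langle\mathcal A_1\tilde\phi,\tilde\phi\rangle+Pl^0|\zeta|^2+\big[\,2\operatorname{Re}\langle\mathcal B\psi,\chi\rangle+\langle\mathcal L\psi,\psi\rangle\,\big].$$
Split $\ker\mathcal A_1=N_0\oplus N_1$, where $N_0=\ker\mathcal A_1\cap\ker\mathcal B^*$. The space $N_0$ lies in the kernel of the bracketed form. The space $Z$ has a complement $Z'$ in $H^1$ of dimension $\dim N_1$.

On $N_1\oplus Z'$ the bracketed form has matrix $\begin{pmatrix}0&C\\C^*&*\end{pmatrix}$ with $C$ invertible. It is therefore nondegenerate there, with negative index $\dim N_1$. The form-orthogonal complement of $N_1\oplus Z'$ in $N_1\oplus H^1$ is a graph over $Z$. On this graph the form equals $\langle\mathcal L\psi,\psi\rangle$.

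Compute $\operatorname{ind}m_0$ with $X$ equal to the positive spectral subspace of $\mathcal A_1$ in $H^1$. Then $r=\operatorname{neg}\mathcal A_1+\dim N_0+\dim N_1+1$. Using $l^0\le0$, we obtain
$$\operatorname{ind}m_0=\operatorname{neg}\mathcal L+\dim N_1+\mathbf 1_{\{l^0<0\}}-r=\operatorname{neg}\mathcal L-\operatorname{neg}\mathcal A_1-\delta.$$
Also $\operatorname{nul}m_0=\operatorname{nul}\mathcal L+\delta$. Proposition 7 completes the proof. ∎

## 5. Unconditional transverse instability

Throughout this section $d=3$.

### 5.1 Resonant particles form a null set

**Lemma 8.** *For every $k\ne0$, $\Pi=0$.*

*Proof.* Fix a species. Put
$$M=\sqrt{1+v_3^2},\qquad G(x)=(e-q\phi^0(x))^2-(p-q\psi^0(x))^2.$$
In proper time, whose differential is $dt/\gamma$, the motion satisfies
$$\dot x=v_1,\qquad\dot v_1=\tfrac12G'(x),\qquad v_1^2=G(x)-M^2.\tag{12}$$
Call $(e,p,M)$, with $M>1$, *regular* if $M^2$ is a regular value of $G$. Regular triples form an open set. By Sard's theorem, it has full measure in $\{M>1\}$.

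An orbit with regular parameters projects onto a component $J$ of $\{G\ge M^2,\ e>q\phi^0\}$. This component is either $\mathbb T$ or an interval with simple turning points. The orbit is periodic in $\mathbb T\times\mathbb R^3$, with proper period
$$\tau=\epsilon\int_J(G-M^2)^{-1/2}dx,$$
where $\epsilon=1$ if $J=\mathbb T$ and $\epsilon=2$ otherwise. Over one period, $z$ advances by $v_3\tau$.

Near a regular triple, the finitely many components persist and define finitely many branches $\tau(e,p,M)$. Each branch is $C^2$, because it is a transversal return time for (12), whose vector field is $C^2$ in the variables and parameters.

Let
$$\Gamma(e,p,M)=\mathbf 1_{\{e>\sqrt{p^2+M^2}\}}(e^2-p^2-M^2)^{-1/2},\qquad\Box=\partial_e^2-\partial_p^2-\partial_M^2.$$
The function $\Gamma$ is $2\pi$ times the retarded fundamental solution of $\Box$. Hence $\Box\Gamma=0$ in distributions away from the origin. Locally in the parameters,
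$$\tau(e,p,M)=\epsilon\int_{J'}\Gamma\big(e-q\phi^0(x),\,p-q\psi^0(x),\,M\big)\,dx,$$
where $J'$ is a fixed, slightly larger interval, or $\mathbb T$. Since $M>1$, it follows that
$$\Box\tau=0.$$
This holds in distributions, and therefore classically.

The resonance condition $kv_3\tau\in2\pi\mathbb Z$ says that $\tau-C(M^2-1)^{-1/2}$ vanishes for one of countably many constants $C>0$. But
$$\Box\big(\tau-C(M^2-1)^{-1/2}\big)=C(2M^2+1)(M^2-1)^{-5/2}>0.$$
The first and second derivatives of a $C^2$ function vanish almost everywhere on its zero set. So each of these zero sets is null.

The map $(x,v)\mapsto(x,e,p,M)$ is a local diffeomorphism where $v_1v_3\neq0$. Hence almost every $(x,v)$ lies on a periodic orbit with $e^{ikv_3\tau}\ne1$.

Finally let $g\in\ker D$. By Fubini's theorem, for almost every $(x,v)$ we have $U_tg(x,v)=g(x,v)$ for almost every $t$. Comparing two such times one period apart gives $g=e^{ikv_3\tau}g$. Thus $g=0$. ∎

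### 5.2 Signs of the coefficients

Put $\gamma_0=\sqrt{1+v_2^2}$ and $\beta=v_2/\gamma_0\in(-1,1)$. For each $x$, define a number $n\ge0$ and a finite nonnegative measure $\nu$ by
$$n=\mathsf I[\mu/\gamma],\qquad d\nu=2\pi\sum_sq^2\gamma_0\,\mu(\gamma_0+q\phi^0,\,v_2+q\psi^0)\,dv_2.$$

**Lemma 9.**
$$V=n+\frac12\int(1-\beta^2)\,d\nu,\qquad W_\pm=\frac12\int(1\pm\beta)^2d\nu.$$

*Proof.* Integration over the angle in the $(v_1,v_3)$-plane gives $dv=2\pi\gamma\,d\gamma\,dv_2$ on $\gamma>\gamma_0$. Integrating by parts in $\gamma$, we find
$$a=-\mathsf I[\mu_e]=n+\int d\nu,\qquad b=-\mathsf I[\hat v_2\mu_e]=\int\beta\,d\nu.$$
For $c$, put $\Theta(v_2)=\int_{\gamma_0}^\infty\mu\,d\gamma=O(|v_2|^{1-\alpha})$. Then $\int_{\gamma_0}^\infty\mu_p\,d\gamma=\Theta'+\beta\,\mu|_{\gamma=\gamma_0}$. Hence
$$c=2\pi\sum_sq^2\int v_2\big(\Theta'+\beta\,\mu|_{\gamma=\gamma_0}\big)\,dv_2=-n+\int\beta^2d\nu.$$
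Substitute these formulas in the definitions of $V$ and $W_\pm$. ∎

### 5.3 The critical wavenumber

Let $T_k=-\partial_x^2+k^2+V$.

**Lemma 10.** *For an inhomogeneous equilibrium, $\|K_k\|$ is continuous and strictly decreasing in $k\ge0$, tends to $0$ as $k\to\infty$, and satisfies $\|K_0\|>1$.*

*Proof.* Put $y_\pm=\eta\pm\xi$. These functions have mean zero and are not both zero. Adding and subtracting the equations (4) gives
$$T_0y_+=W_+y_-,\qquad T_0y_-=W_-y_+.\tag{13}$$
If $\nu=0$ for every $x$, then $T_0y_\pm=0$. Since $V\ge0$, both $y_\pm$ would be constant, and hence zero. So by Lemma 9, none of $V,W_+,W_-$ vanishes identically.

It follows that $T_k$ is invertible for every $k\ge0$. By the strong maximum principle, $T_k^{-1}$ maps nonzero nonnegative functions to strictly positive ones. By (13), neither $y_+$ nor $y_-$ is zero.

Put $F=\sqrt{W_-}\,y_+$. Then (13) gives
$$y_-=T_0^{-1}(\sqrt{W_-}F),\qquad K_0^*K_0F=F.$$
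Since $y_-$ is nonzero and has mean zero, $\sqrt{W_-}F$ takes both signs. Therefore
$$T_0^{-1}(\sqrt{W_-}\,|F|)>|T_0^{-1}(\sqrt{W_-}F)|\quad\text{everywhere}.$$
Thus $\|K_0|F|\|>\|K_0F\|=\|F\|$, and so $\|K_0\|>1$.

Continuity is clear, and $\|K_k\|\le C/k^2$. For $0\le k<k'$,
$$T_k^{-1}-T_{k'}^{-1}=(k'^2-k^2)T_k^{-1}T_{k'}^{-1}.$$
The nonzero compact operator $K_{k'}$ has a nonnegative kernel, so it attains its norm at a nonnegative function. Applying $K_k$ to that function gives $\|K_k\|>\|K_{k'}\|$. ∎

### 5.4 Proof of Theorem 3

Lemma 10 gives a unique $k_0>0$, and $\|K_k\|>1$ exactly when $|k|<k_0$.

Fix $k\ne0$. For arbitrary $\phi,\psi\in H^1$, now write $y_\pm=\psi\pm\phi$. For $0\le t\le1$ define
$$\mathcal E_t(\phi,\psi)=\operatorname{Re}\langle T_ky_+,y_-\rangle-\frac t2\int_{\mathbb T}\big(W_-|y_+|^2+W_+|y_-|^2\big)dx.$$
The first term equals $\langle T_k\psi,\psi\rangle-\langle T_k\phi,\phi\rangle$. By Lemma 8 and (5),
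$$m_0(u)=-\|\nabla A_\perp\|^2+\mathcal E_1(\phi,\psi).$$

By Lemma 9, $\mathcal E_t(\phi,0)\le-\|\nabla\phi\|^2$. So we may define
$$S_t(\psi)=\max_\phi\mathcal E_t(\phi,\psi).$$
Taking $X=H_-$ in Section 3 gives $\operatorname{ind}m_0=\operatorname{neg}S_1$. The family $S_t$ is of the type considered in Lemma 6. It is nonincreasing because $W_\pm\ge0$, and $S_0(\psi)=\langle T_k\psi,\psi\rangle$ is positive definite.

The kernel of $S_t$ is isomorphic to that of $\mathcal E_t$, which consists of the solutions of
$$T_ky_+=tW_+y_-,\qquad T_ky_-=tW_-y_+.$$
The map $F=\sqrt{W_-}\,y_+$ identifies these solutions with $\ker(1-t^2K_k^*K_k)$. Its inverse is given by $y_-=tT_k^{-1}\sqrt{W_-}F$ and $y_+=tT_k^{-1}W_+y_-$.

Since $K_k$ is compact, only finitely many $S_t$ are degenerate. Lemma 6(b) yields
$$\operatorname{ind}m_0=\operatorname{neg}S_1=\#\{\text{singular values of }K_k\text{ greater than }1\}.\tag{14}$$
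Proposition 7 now gives the asserted growing modes.

For the last statement, suppose that $\mu_e\le0$ and $|k|\ge k_0$. Then $S_1\ge0$ by (14). Let $\lambda>0$ and $u=(\phi,A_\perp,\psi)\in\ker m_\lambda$. By (6), $m_\lambda$ is negative definite on $H_-$, so $u$ maximizes $m_\lambda$ on $u+H_-$. By the first statement of Lemma 4(b),
$$0=m_\lambda(u)\ge\max_{\tilde\phi}m_\lambda(\tilde\phi,0,\psi)\ge\lambda^2\|\psi\|^2+S_1(\psi).$$
Hence $\psi=0$. Then $u\in H_-$, and so $u=0$. ∎

## 6. Examples

In all examples $q_\pm=\pm1$, $\mu^+=\mu^-=\mu$ and $n_0=0$. Thus $\phi^0=\psi^0=0$ solves (1).

### Example 1: Theorem 1 is strictly stronger

Let $d=2$ and $\mu=\mu_1+t\mu_2$, with both profiles smooth, nonnegative, compactly supported and even in $p$. Let $a_i,c_i$ be their contributions to $a,c$ at zero potentials.

Take $\mu_2=p^2\chi(e)$, cut off for large $|p|$, where $\chi$ is nonincreasing and not identically zero on $[1,\infty)$. Then $a_2,c_2>0$.

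Take $\mu_1\not\equiv0$ supported in $\{e>0,\ 1+p^2<e^2<1+\varepsilon\}$, where $\varepsilon a_2<c_2$. With $|v_1|=(e^2-1-p^2)^{1/2}$, integration by parts gives
$$a_1=-4\iint\frac{(1+p^2)\mu_1}{|v_1|^3}\,de\,dp,\qquad c_1=-4\iint\frac{(e^2-1)\mu_1}{|v_1|^3}\,de\,dp.$$
Hence $|c_1|/c_2<|a_1|/a_2$. For $t$ between these numbers, $a<0<c$, and the ratio $-a/c$ takes every positive value.

*Equal indices.* Choose $-a=c$ and take the homogeneous equilibrium. Here $\Pi$ is the average in $x$. Both $\mathcal A_i$ multiply $e^{i\kappa x}$, $\kappa\ne0$, by $\kappa^2-c$. Also $\mathcal A_21=\mathsf I[\mu\,\partial_{v_2}\hat v_2]>0$. So the two indices are equal for every $P$, and the criteria of [1, 2] give nothing. The bound in Theorem 1 tends to infinity with $P$.

*Inhomogeneous equilibria.* Choose $-a>N^2c$ for an integer $N\ge1$. Since $c>0$, (1) has small nonconstant periodic solutions with $\phi^0=0$, whose periods tend to $2\pi/\sqrt c$ as the amplitude tends to zero. Rescale $x$ to a fixed circle.

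For fixed $(x,v)$ with $v_1\ne0$ and small amplitude, the orbit circles $\mathbb T$, and its momentum converges uniformly to $v$. By dominated convergence and density, the zeroth-order parts of $\mathcal A_i$ converge strongly on $L^2$ to the homogeneous ones. So the forms converge in norm on $H^1$.

On the $j$-th Fourier mode, $j\ne0$, the limiting eigenvalues of $\mathcal A_1$ and $\mathcal A_2$ are $j^2c+a$ and $(j^2-1)c$. Thus, at small amplitude, $\operatorname{neg}\mathcal A_1\ge2N$ and $\operatorname{neg}\mathcal A_2\le2$. Condition (3) fails, and $\ker\mathcal A_2\ne0$, so no theorem of [1, 2] applies. Theorem 1 gives at least $2N$ modes.

### Example 2: the term $\operatorname{nul}\mathcal L$ is necessary

Let $d=2$ and take zero potentials. Let $F(v)=2\mu\ge0$ be smooth, even in $v_1$, of integral $1$, and supported in $\{1<|v_1|<2,\ 0<v_2<\varepsilon\}$. Put $d_0=\int F\,\partial_{v_2}\hat v_2\,dv$ and
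$$J_i(\sigma)=-\int F\,\partial_{v_1}\Big(\frac{\hat v_2^{\,i}\,\hat v_1}{\sigma^2+\hat v_1^2}\Big)dv,\qquad i=0,1,2.$$
On the Fourier mode $\kappa\ne0$, with $\sigma=\lambda/|\kappa|$, the form $m_\lambda/P$ has matrix
$$\begin{pmatrix}J_0-\kappa^2&-J_1\\-J_1&\kappa^2(1+\sigma^2)+d_0+J_2\end{pmatrix}.$$

Put $\theta=\sigma^2/(1+\sigma^2)$. Uniformly in $\sigma$, we have $J_i=O(\varepsilon^i)$ and $J_i(\sigma)-J_i(0)=O(\varepsilon^i\theta)$. The numbers $d_0$ and $J_0(0)$ have positive lower bounds independent of small $\varepsilon$, and $J_1(0)=\int Fv_2v_1^{-2}\,dv>0$. Moreover,
$$J_0(0)-J_0(\sigma)=\int F\,(\partial_{v_1}\hat v_1)\,\frac{\sigma^4+3\sigma^2\hat v_1^2}{\hat v_1^2(\sigma^2+\hat v_1^2)^2}\,dv\ge C^{-1}\theta.$$

For small $\varepsilon$, the matrix is singular exactly at the zeros of
$$\mathfrak D(\kappa,\sigma)=\kappa^2-J_0+\frac{J_1^2}{\kappa^2(1+\sigma^2)+d_0+J_2}.$$
The estimates give $\mathfrak D(\kappa,\sigma)-\mathfrak D(\kappa,0)\ge(C^{-1}-O(\varepsilon^2))\theta$. Also $\mathfrak D(\kappa,0)$ is strictly increasing in $\kappa^2$, and it vanishes at some $\kappa_c^2=J_0(0)-O(\varepsilon^2)<J_0(0)$.

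Choose $P=2\pi/\kappa_c$. Then every nonzero Fourier mode is nondegenerate for $\lambda>0$. On constants,
$$m_\lambda/P=(l^0-\lambda^2)|\zeta|^2+(\lambda^2+d_0)|\psi|^2$$
is also nondegenerate. Thus $\mathcal N=0$.

Nevertheless $l^0<0$, $\mathcal A_2>0$, and $\mathcal A_1$ is invertible with $\operatorname{neg}\mathcal A_1=2$. On nonzero modes $\mathcal L=\mathcal A_2\,\mathfrak D(\kappa,0)/\mathcal A_1$, and on constants $\mathcal L=d_0$. Hence $\operatorname{neg}\mathcal L=0$ and $\operatorname{nul}\mathcal L=2$.

### Example 3: equilibria with both fields in Theorem 3

Let $d=3$ and
$$\mu=\chi_1(p)\,\chi_2\big((e-\sqrt{1+p^2})/\varepsilon\big).$$
Here $\chi_1,\chi_2\ge0$ are smooth and compactly supported, $\chi_1\not\equiv0$ is supported in $(1,2)$, $\chi_2(0)=1$, and $\chi_2'(0)>0$. This profile is nonmonotone.

At zero potentials, $\nu$ is independent of $\varepsilon$, $n=O(\varepsilon)$, and $W_+>W_-$. The strict Cauchy–Schwarz inequality gives $\sqrt{W_+W_-}>V$ for small $\varepsilon$. By (13), the linearization of the Hamiltonian system (1) has squared exponents $V\pm\sqrt{W_+W_-}$. So it has one real pair and one imaginary pair.

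Lyapunov's center theorem gives a family of small periodic solutions. To leading order $y_+/y_-=\sqrt{W_+/W_-}>1$, so both $\phi^0$ and $\psi^0$ are nonconstant. By Theorem 3, all these equilibria are unstable.

## References

1. J. Ben-Artzi, *Instability of nonmonotone magnetic equilibria of the relativistic Vlasov–Maxwell system*, Nonlinearity 24 (2011); arXiv:1008.2451.
2. J. Ben-Artzi, *Instability of nonsymmetric nonmonotone equilibria of the Vlasov–Maxwell system*, J. Math. Phys. 52 (2011); arXiv:1104.5277.
3. J. Ben-Artzi and T. Holding, *Instabilities of the relativistic Vlasov–Maxwell system on unbounded domains*, SIAM J. Math. Anal. 49 (2017); arXiv:1505.05672.
4. J. Holmer and K. Z. Zhang, *Split Hamiltonian structure for Vlasov–Maxwell equations and cylindrical pinch equilibria*, arXiv:2611.29164.
5. G. Laval, R. Pellat and M. Vuillemin, *Electromagnetic instabilities in a collisionless plasma*, in Plasma Physics and Controlled Nuclear Fusion Research, IAEA, 1966.
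6. Z. Lin, *Instability of periodic BGK waves*, Math. Res. Lett. 8 (2001), 521–534.
7. Z. Lin, *Linear instability of Vlasov–Maxwell systems revisited: a Hamiltonian approach*, arXiv:2107.12441.
8. Z. Lin and W. Strauss, *Linear stability and instability of relativistic Vlasov–Maxwell systems*, Comm. Pure Appl. Math. 60 (2007), 724–787.
9. Z. Lin and W. Strauss, *A sharp stability criterion for the Vlasov–Maxwell system*, Invent. Math. 173 (2008), 497–546.
10. K. Schindler, D. Pfirsch and H. Wobig, *Stability of two-dimensional collision-free plasmas*, Plasma Physics 15 (1973).
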